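\documentclass[a4paper,11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand{\labelenumi}{(\roman{enumi})}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{result}{Main Result}

\newcommand{\rs}{\widehat{\mathbb{C}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Rat}{\mathrm{Rat}}
\newcommand{\MRDS}{\mathrm{MRDS}}
\newcommand{\Bif}{\mathrm{Bif}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\inte}{int}

\title{Random holomorphic dynamical systems\\ and the dichotomy outside a set of codimension one}
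\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sumi and Watanabe proved that a dense set of Markov random dynamical systems of rational maps consists of mean stable or chaotic systems. We show that this dichotomy holds on an open and dense set. We then fix the noise and vary only the maps. For every regular noise and every non-degenerate holomorphic family, the dichotomy holds outside countably many Lipschitz real hypersurfaces, and this codimension is optimal. For $z^2+c$ with additive noise of \emph{any} radius $s>0$, the bifurcation locus lies in finitely many Lipschitz arcs. It was previously known to have zero area for all but countably many $s$.
\end{abstract}

\section{Introduction}
\subsection{Background}
Noise often simplifies the iteration of rational maps. Forn\ae ss and Sibony \cite{FS} showed this for small noise. Sumi \cite{S13} treated i.i.d.\ noise of arbitrary size by means of mean stability, and Sumi and Watanabe \cite{SW19,SW22} extended the theory to Markovian noise. The paper \cite{SW22} contains two genericity theorems.

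The first is the generic dichotomy \cite[Theorem 3.22]{SW22}: the systems which are mean stable or chaotic are dense. It does not say whether the chaotic alternative survives perturbation. The second \cite[Theorem 4.6, Corollary 4.7]{SW22} concerns families $\tau^{\lambda,s}$ of bounded degree whose noise grows with $s$ and which always have an attracting minimal set. For all but countably many $s$, almost every $\lambda$ is mean stable. Both proofs work by enlarging the noise, so they give no information about a noise prescribed in advance.

The basic example is the iteration of $z^2+c_n$, where the $c_n$ are independent and uniform on the disc with center $c$ and radius $s$. Let $\Bif_s$ be the set of $c$ for which this system is not mean stable. It is a random counterpart of the boundary of the Mandelbrot set. Watanabe \cite{W24} studied the $1$-Lipschitz function whose level sets are the $\Bif_s$, called the bifurcation radius. To our knowledge, the best result on the size of $\Bif_s$ is that it has zero area for all but countably many $s$; see \cite[Corollary 4.8]{SW22} and \cite{W24}.

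In this paper we make the dichotomy open. For holomorphic families we also remove the exceptional noise levels and the assumption on attracting minimal sets, and we replace measure zero by real codimension one.

\subsection{Definitions}
Let $\Rat_+$ be the space of rational maps of degree at least two, with the uniform distance induced by the spherical distance $d$ on $\rs$. The first two definitions follow \cite{SW22}, which we cite by the numbering of its arXiv version.

\begin{definition}
A \emph{Markov random dynamical system} (MRDS) $\tau$ consists of a finite strongly connected directed graph $(V,E)$, $E\subset V\times V$, and non-zero measures $\tau_e$ $(e\in E)$ with compact supports $\Gamma_e\subset\Rat_+$. The edges leaving each vertex have total mass one. The associated Markov chain on $\rs\times V$ moves from $(z,i)$ to $(g(z),j)$, where $g$ is drawn from $\tau_{(i,j)}$.

Let $H_i^j(\tau)$ be the set of compositions of maps in the $\Gamma_e$ along paths from $i$ to $j$. The \emph{Fatou set} consists of the points $(z,i)$ such that $\bigcup_jH_i^j(\tau)$ is normal near $z$. Its complement is the \emph{Julia set}. A set $L=\bigcup_iL_i\times\{i\}$ is \emph{invariant} if $g(L_i)\subset L_j$ for all $g\in\Gamma_{(i,j)}$. It is \emph{minimal} if it is minimal among non-empty compact invariant sets. A minimal set $L$ is \emph{attracting} if there are $N\geq1$ and open sets $L\subset U\Subset W$, with $\overline W$ in the Fatou set, such that every admissible composition of $N$ maps sends $W$ to a relatively compact subset of $U$.

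The system is \emph{mean stable} if all its minimal sets are attracting; this agrees with the original definition by \cite[Corollary 3.9]{SW22}. It is \emph{chaotic} if $\rs\times V$ is minimal and equals the Julia set.
\end{definition}

\begin{definition}
For $X\subset\Rat_+$, let $\MRDS(X)$ be the space of systems with all $\Gamma_e\subset X$. Convergence means that the graphs eventually agree, the supports converge in the Hausdorff metric, and the measures converge weakly. Let $\mathcal A(X)$ and $\mathcal C(X)$ be the subsets of mean stable and of chaotic systems.

A non-empty locally closed set $X$ is \emph{non-degenerate} if for every $f\in X$ and $z\in\rs$ there is a holomorphic family $g_\theta\in X$ through $f$ such that $\theta\mapsto g_\theta(z)$ is non-constant near $f$. If $X$ consists of polynomials, this is required only for $z\in\CC$.
\end{definition}

Next we describe the noise which will be kept fixed.

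\begin{definition}
For a non-empty compact set $\Xi$ of M\"obius maps, put
$$\NN=\{(m,R(m));\ m\in\rs,\ R\in\Xi\},\qquad \NN(m)=\{R(m);\ R\in\Xi\}.$$
We call $\Xi$ \emph{regular} if $\NN=\{S\le0\}$ for a real $C^2$ function $S(m,w)$ on $\rs^2$ such that, at every zero of $S$, we have $\partial S/\partial w\ne0$ and the Levi form of $\{S=0\}$ does not vanish.
\end{definition}

\begin{example}\label{ex:rot}
For $0<s<\pi$, the set of rotations by an angle at most $s$ is regular. Here $\NN=\{d(m,w)\le s\}$, so the random orbits are the $s$-pseudo-orbits. By symmetry it suffices to compute the Levi form at $(0,\sigma)$, where $\sigma=\tan(s/2)$. A local defining function is $\log|w-m|-\log|1+\bar mw|-\log\sigma$. The complex tangent line is spanned by $(1,1+\sigma^2)$, and the Levi form of this vector is $-(1+\sigma^2)$.
\end{example}

\begin{setting}\label{set}
We consider two kinds of families $(\tau^\lambda)_{\lambda\in\Lambda}$.
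\begin{itemize}
\item[(R)] $\Lambda$ is a connected complex manifold of dimension $q$. For each edge $e$ we fix a holomorphic family $f_{e,\lambda}\in\Rat_+$ such that $\lambda\mapsto f_{e,\lambda}(z)$ is non-constant for every $z\in\rs$. We also fix a measure $\pi_e$ whose support $\Xi_e$ is regular, with $\sum_j\pi_{(i,j)}(\Xi_{(i,j)})=1$ for each $i$. Then $\tau_e^\lambda$ is the image of $\pi_e$ under $R\mapsto R\circ f_{e,\lambda}$.
\item[(F)] $\Lambda=\CC$, $q=1$, and $V,E$ are singletons. We fix a polynomial $P$ of degree at least two and $s>0$. Then $\tau^\lambda$ is the law of $P+\lambda+\xi$, with $\xi$ uniform on $\{|\xi|\le s\}$.
\end{itemize}
Let $\Bif$ be the set of $\lambda$ for which $\tau^\lambda$ is neither mean stable nor chaotic. In case (F) no system is chaotic, since $\infty$ is fixed.
\end{setting}

\subsection{Main Results}
\begin{result}[Theorem \ref{th:open}]\label{mr:1}
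If $X\subset\Rat_+$ is non-degenerate, then $\mathcal A(X)\cup\inte\mathcal C(X)$ is open and dense in $\MRDS(X)$.
\end{result}

A \emph{Lipschitz hypersurface} is a set which, in some chart, is the graph of a Lipschitz function on a bounded subset of a real hyperplane. If $q=1$, we call it a Lipschitz arc. We write $\mathcal H^t$ for Hausdorff measure.

\begin{result}[Theorem \ref{th:R}]\label{mr:2}
In case (R) the following hold.
\begin{enumerate}
\item $\Bif$ is closed and is contained in countably many Lipschitz hypersurfaces. In particular it is nowhere dense, has measure zero, and has Hausdorff dimension at most $2q-1$.
\item If the differential $\partial_\lambda f_{e,\lambda}(z)$ never vanishes, then finitely many hypersurfaces cover each compact subset of $\Bif$. This applies to the full family $\Lambda=\prod_e\Rat_{d_e}$.
\item If both mean stable and chaotic parameters occur, then $\mathcal H^{2q-1}(\Bif)>0$.
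\item Suppose that for all $e$ and $m$ the law of $R(m)$ under $\pi_e$ is equivalent to area on $\NN_e(m)$. Then every chaotic $\tau^\lambda$ has a unique stationary measure, and it is equivalent to area on $\rs\times V$.
\end{enumerate}
\end{result}

The hypothesis of (iv) holds for Haar measure in Example \ref{ex:rot}. Thus, at every noise level, almost every parameter is either mean stable or stochastic, in analogy with Lyubich's theorem \cite{L}.

\begin{result}[Theorem \ref{th:F}]\label{mr:3}
In case (F), for every $P$ and every $s>0$, the set $\Bif$ is compact and is contained in countably many Lipschitz arcs. In particular it has zero area. If $P(z)=z^d$, then finitely many arcs suffice, so $\mathcal H^1(\Bif)<\infty$. If moreover $s<1/4$, then $\mathcal H^1(\Bif)>0$.
\end{result}

This contrasts with Shishikura's theorem \cite{Sh} that the boundary of the Mandelbrot set has dimension two. Main Result \ref{mr:2} is false without a hypothesis on the noise; see Example \ref{ex:counter}.

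Let us indicate the ideas and their origin. Main Result \ref{mr:1} combines the density theorem of \cite{SW22} with blending regions, a known tool for robust minimality \cite{HN}. For the other results we follow orbits along the boundary of a non-attracting minimal set. For diffeomorphisms with additive noise, these are the orbits of the boundary map of Kourliouros, Lamb, Rasmussen, Tey, Timperi and Turaev \cite{K}. We select one whose dual derivative cocycle is bounded, in the spirit of Ma\~n\'e \cite{Mane}, and average along it, as in Mather theory \cite{Mather}. If the minimal set persists in a parameter direction $v$, we obtain a quadratic inequality. The main point is that, by holomorphy, the inequalities for $v$ and $\ii v$ are incompatible.

\subsection{Structure of the paper}
Section \ref{s2} proves Main Result \ref{mr:1}. Section \ref{s3} constructs the boundary orbit. Section \ref{s4} shows that a non-attracting minimal set is destroyed in a cone of parameters of definite size. Section \ref{s5} deduces Main Results \ref{mr:2} and \ref{mr:3}.

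\section{Robustly chaotic systems}\label{s2}
We use the following known facts.

\begin{lemma}\label{lem:known}
\begin{enumerate}
\item The Fatou set is invariant \cite[Lemma 2.15]{SW19}.
\item In a minimal set $L$ every orbit is dense, and every point is the one-step image of a point of $L$ \cite[Lemmas 2.5, 2.6]{SW22}.
\item $\mathcal A(X)$ is open. If $L$ is an attracting minimal set, then all sufficiently close systems have one in any given neighborhood of $L$ \cite[Corollary 3.15, Lemma 3.13]{SW22}.
\item If $X$ is non-degenerate, then $\mathcal A(X)\cup\mathcal C(X)$ is dense \cite[Theorem 3.22]{SW22}.
\end{enumerate}
\end{lemma}

\begin{prop}\label{prop:robust}
Let $X$ be non-degenerate and $\tau\in\mathcal C(X)$. Let $\tau'\in\MRDS(X)$ have the same graph, and suppose that each $\Gamma_e$ lies in the interior of $\Gamma_e'$ relative to $X$. Then $\tau'\in\inte\mathcal C(X)$.
\end{prop}

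\begin{proof}
Since $\tau$ is chaotic, $X$ does not consist of polynomials. Non-degeneracy and Rouch\'e's theorem give the following.
\begin{itemize}
\item[$(*)$] For $f\in\Gamma_e$, $z_0\in\rs$ and $\epsilon>0$ there are neighborhoods $O$ of $z_0$ and $O'$ of $f(z_0)$ such that any $z\in O$ is sent to any $w\in O'$ by some $g\in\Gamma'_e$ within distance $\epsilon$ of $f$.
\end{itemize}
As $\tau$-orbits are dense, any point of $\rs\times V$ is therefore sent exactly to any other by a composition of $\tau'$.

Fix $f\in\Gamma_{(i,j)}$ and a critical point $z_*$ of $f$. Choose $f_0\in\Gamma_{(l,i)}$ and $z_0\in f_0^{-1}(z_*)$, apply $(*)$ to them, and choose $h\in H_j^l(\tau)$ with $h(f(z_*))\in O$. For each $w\in O'$ there is $g_w\in\Gamma'_{(l,i)}$ such that $k_w=g_w\circ h\circ f$ sends $z_*$ to $w$. The maps $k_w$ lie in a compact family and are critical at $z_*$. So there is a small disc $B=B(z_*,\epsilon)\Subset O'$ such that $\|Dk_w\|\le1/4$ on $B(z_*,4\epsilon)$ for all $w$. The open sets $k_w(B)$ cover $\overline B$.

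Next take an element of $H_i^i(\tau)$ with a fixed point $p$ whose multiplier has modulus greater than $3$. Apply $(*)$ to its last factor. We obtain a disc $B'$ around $p$ such that each $z\in\overline{B'}$ is sent to $p$ by some $k\in H_i^i(\tau')$ with $\|Dk(z)\|>2$.

By compactness, finitely many compositions of $\tau'$ realize the following properties.
\begin{itemize}
\item[(a)] $\overline B$ is covered by sets $k(B)$ with $k\in H_i^i$ and $\|Dk\|<1/2$ on $\overline{B(z_*,3\epsilon)}$.
\item[(b)] Every point of $\rs\times V$ can be sent into $B\times\{i\}$, and is an image of a point of $B\times\{i\}$.
\item[(c)] Every $z\in\overline{B'}$ is sent into $B'$ by some $k\in H_i^i$ with $\|Dk(z)\|>2$.
\end{itemize}
These properties persist under small perturbations of the finitely many maps. So they hold for all systems near $\tau'$.

Consider such a system, and let $z,y_0\in B$. By (a) we can write $y_{n-1}=k_n(y_n)$ with $y_n\in B$ for all $n\geq1$. Then $d(k_1\circ\dots\circ k_n(z),y_0)\le2^{1-n}\epsilon$. Together with (b), this shows that every orbit is dense. By (c), derivatives are unbounded at each point of $B'$, so $B'\times\{i\}$ lies in the Julia set. Every orbit enters this open set, so the Fatou set is empty by Lemma \ref{lem:known}(i).
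\end{proof}

\begin{theorem}[Main Result \ref{mr:1}]\label{th:open}
For non-degenerate $X$, the set $\mathcal A(X)\cup\inte\mathcal C(X)$ is open and dense.
\end{theorem}

\begin{proof}
Let $\tau\in\mathcal C(X)$. Since $X$ is locally compact, small closed neighborhoods of $\Gamma_e$ in $X$ are compact. Spreading a small part of the mass of $\tau_e$ over such a neighborhood gives systems $\tau'$ as in Proposition \ref{prop:robust}, arbitrarily close to $\tau$. Hence $\inte\mathcal C(X)$ is dense in $\mathcal C(X)$. Now apply Lemma \ref{lem:known}(iii) and (iv).
\end{proof}

\section{Boundary paths of minimal sets}\label{s3}
From now on we work in Setting \ref{set}. In case (F) we put $f_{e,\lambda}=P+\lambda$, let $\Xi_e$ be the set of translations by $|\xi|\le s$, put $S_e(m,w)=|w-m|-s$, and use the Euclidean metric.

In both cases $\partial S_e/\partial m\neq0$ at the zeros of $S_e$. Indeed, if $w=R(m)$ with $R\in\Xi_e$, then $m'\mapsto S_e(m',R(m'))$ has a maximum at $m$. Consequently the open sets
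$$\{w;\ S_e(m,w)<0\}\qquad\text{and}\qquad O_{e,\lambda}(w)=\{z;\ S_e(f_{e,\lambda}(z),w)<0\}$$
are never empty.

A minimal set is \emph{proper} if it is different from $\rs\times V$ in case (R), and from $\{\infty\}$ in case (F). A proper minimal set $L$ has non-empty interior. Also $L_i\ne\rs$ for all $i$, because rational maps are onto. In case (F), $\{\infty\}$ is attracting, and proper minimal sets are bounded in $\CC$, locally uniformly in $\lambda$.

\begin{lemma}\label{lem:bif}
$\Bif$ is the set of $\lambda$ for which $\tau^\lambda$ has a non-attracting proper minimal set. The mean stable parameters and the chaotic parameters form open sets.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:known}(iii), only chaotic parameters in case (R) need discussion. Suppose that there is no proper minimal set, so that $\rs\times V$ is minimal. Take $(w,j)$ in the Julia set and an edge $e=(i,j)$. Each point of $O_{e,\lambda}(w)\times\{i\}$ can be sent to $(w,j)$, so this open set lies in the Julia set. Every orbit enters it, so $\tau^\lambda$ is chaotic. This proves the first assertion.

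Let $\lambda_k\to\lambda$ have proper minimal sets $L^k$, and choose $w_k\notin L^k_j$. Then $L_i^k$ is disjoint from $O_{e,\lambda_k}(w_k)$. Along a subsequence these open sets contain a common disc. A Hausdorff limit of the $L^k$ is invariant for $\tau^\lambda$ and omits this disc, so $\tau^\lambda$ is not chaotic.
\end{proof}

Fix a compact set $K$ in a chart of $\Lambda$. The letters $c,C$ denote positive constants depending only on the family and on $K$. Let $\lambda\in K$ and let $L$ be a proper minimal set of $\tau^\lambda$.

A \emph{path} consists of consecutive edges $e_n$, maps $R_n\in\Xi_{e_n}$ and points $z_n$ with
$$z_{n+1}=g_n(z_n),\qquad g_n=R_n\circ f_{e_n,\lambda}.$$
The point $z_n$ sits at the initial vertex of $e_n$, which we omit from the notation. Put $a_n=\|Dg_n(z_n)\|\le C$. The \emph{derivative} of a finite path is the product of its $a_n$. A \emph{boundary path} is a path in $\partial L$. Since the $g_n$ are open maps, a path in $L$ which ends in $\partial L$ is a boundary path. By Lemma \ref{lem:known}(ii), every boundary path extends backwards indefinitely.

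On a boundary path, $z_{n+1}$ is not an interior point of $L$. Hence
\begin{equation}\label{eq:ext}
S_{e_n}(f_{e_n,\lambda}(z),z_{n+1})\ge0\quad\text{for all }z\in L,\text{ with equality at }z=z_n.
\end{equation}

\begin{lemma}\label{lem:noncrit}
On every boundary path, $a_n\ge c$.
\end{lemma}

\begin{proof}
Extend the path backwards. The domain $\Omega=\{w;\ S_{e_{n-1}}(f_{e_{n-1},\lambda}(z_{n-1}),w)<0\}$ lies in $L$ and has $C^2$ boundary through $z_n$. The function in \eqref{eq:ext} vanishes at $z_n$ and is non-negative on $\Omega$. These conditions on $(\lambda,z_{n-1},z_n,z_{n+1})$ are closed, so it suffices to show that they exclude $Df_{e_n,\lambda}(z_n)=0$.

If $z_n$ is critical, then in a coordinate $w$ centered at $z_n$ the function is $\re(\beta w^k)+o(|w|^k)$ with $\beta\neq0$ and $k\ge2$. It is negative near $0$ along some ray in each open half-plane, and hence somewhere in $\Omega$. This is a contradiction.
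\end{proof}

The \emph{weights} of a boundary path are defined by $\mu_0=1$ and $\mu_n=a_n\mu_{n+1}$.

\begin{prop}\label{prop:path}
If $L$ is not attracting, then it has a boundary path indexed by $\mathbb Z$ with $\sup_n\mu_n<\infty$.
\end{prop}

\begin{proof}
Fix $N\geq1$, and call a path of $N$ steps a \emph{block}.

\emph{Step 1. Some boundary block has derivative at least $1$.} Otherwise, by compactness, all boundary blocks have derivative less than some $\theta<1$. We claim that $d(h(z),L)\le\theta\,d(z,L)$ for all admissible compositions $h$ of $N$ maps and all $z$ near $L$.

If not, there are counterexamples $h_k\to h$ and $z_k\to z\in L$. Since $h_k(z_k)\notin L$, we have $h(z)\in\partial L$, so $\|Dh(z)\|<\theta$. Let $z_k'$ be a point of $L$ nearest to $z_k$. For large $k$,
$$d(h_k(z_k),L)\le d(h_k(z_k),h_k(z_k'))\le\theta\,d(z_k,L),$$
a contradiction. The claim follows.

So all orbits starting near $L$ stay near $L$. By Montel's theorem a neighborhood of $L$ lies in the Fatou set, and the claim shows that $L$ is attracting. This is contrary to the assumption.

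\emph{Step 2. Some boundary path $z_{-N},\dots,z_N$ has $\mu_{-N}\le2$ and $\mu_N\le1$.} Suppose not. Then, if two consecutive boundary blocks are given and the second has derivative at least $1$, the first has derivative greater than $2$. By Step 1 there is a boundary block $\mathcal B$ with derivative greater than $2$.

Let $\rho(z)$ be the distance from $z\in L$ to the complement of $L$, and fix an interior point $z_*$ of $L$. For small $\epsilon>0$ we have the following.
\begin{itemize}
\item[(a)] $\rho>\epsilon$ at all points reached from $z_*$ in fewer than $N$ steps.
\item[(b)] If a block in $L$ has derivative at least $2$ and $\rho\le\epsilon$ at its end, then $\rho\le\epsilon$ at its start.
\item[(c)] Any block in $L$ immediately preceding a block as in (b) has derivative at least $2$.
\end{itemize}
Here (a) holds because the points in question form a compact subset of $\inte L$. For (b), the composition $h$ of a block starting at $z$ satisfies $h(B(z,r))\supset B(h(z),r)$ for all $r$ below a uniform bound. If (c) failed for arbitrarily small $\epsilon$, a limit would give two boundary blocks contradicting our supposition.

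By minimality, a path from $z_*$ comes arbitrarily close to the start of $\mathcal B$. Continue it with the maps of $\mathcal B$. We may arrange that its last block has derivative at least $2$ and ends with $\rho\le\epsilon$. Applying (b) and (c) backwards, block by block, we contradict (a).

\emph{Step 3.} For each $N$, take a path from Step 2 and an index $n_N$ of maximal weight. If $N-|n_N|$ is unbounded, recenter the paths at $n_N$ and pass to a limit along a subsequence on which it tends to infinity. The limit has $\mu_n\le1$. If $N-|n_N|$ is bounded, then all the weights are bounded, because $c\le a_n\le C$. In that case pass to a limit without recentering.
\end{proof}

\section{Perturbation of non-attracting minimal sets}\label{s4}
We first remove a small set $\Sigma$ of parameters.

\begin{definition}
In case (R), let $\Sigma$ be the closed set of $\lambda$ for which there are consecutive edges $e,e'$ and points $z,z'$ with
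$$\partial_\lambda f_{e,\lambda}(z)=0,\qquad\partial_\lambda f_{e',\lambda}(z')=0,\qquad S_e(f_{e,\lambda}(z),z')=0.$$
In case (F), let $I=\{z;\ P''(z)=0,\ P'(z)\ne0\}$. Let $\Sigma$ be the closure of the set of $\lambda$ for which there are $z_0\in I$ and $|\nu|=1$ such that $z_1=P(z_0)+\lambda+s\nu$ satisfies $P'(z_1)\neq0$, and either $z_1\in I$ or
$$z_2:=P(z_1)+\lambda+s\nu P'(z_1)/|P'(z_1)|\in I.$$
\end{definition}

\begin{lemma}\label{lem:sigma}
$\Sigma$ is contained in countably many Lipschitz hypersurfaces.
\end{lemma}

\begin{proof}
(R) The set $Z_e=\{(\lambda,z);\ \partial_\lambda f_{e,\lambda}(z)=0\}$ is a proper analytic subset of $\Lambda\times\rs$. Outside a proper analytic subset of $\Lambda$, it is locally a finite union of graphs of holomorphic functions $z(\lambda)$. None of these is constant, since $f_{e,\lambda}(z)$ is non-constant in $\lambda$ for each fixed $z$. So it suffices to consider the zero set of $\sigma=S_e\circ G$, where $G(\lambda)=(f_{e,\lambda}(z(\lambda)),z'(\lambda))$ is holomorphic and non-constant.

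Discard the analytic set $\{dG=0\}$. At a remaining zero of $\sigma$ with $d\sigma=0$, the image of $dG$ is the complex tangent line of $\{S_e=0\}$. Then the Hessian of $\sigma$ is non-zero by the Levi condition. Thus every remaining zero is a regular zero of $\sigma$ or of one of its first partial derivatives. Countably many $C^1$ hypersurfaces cover these points.

(F) The set $\Sigma$ is semialgebraic, so it suffices to show that its dimension is at most one. The condition $z_1\in I$ gives finitely many circles. For fixed $z_0,z_2\in I$, eliminating $\lambda$ gives
$$z_2+P(z_0)-z_1-P(z_1)=s\nu\bigl(P'(z_1)/|P'(z_1)|-1\bigr).$$
The squared moduli of the two sides are real analytic in $z_1$ on the connected set $\{P'\ne0\}$, and only the first is unbounded. So $z_1$ lies in a semialgebraic set of dimension at most one. It determines $\nu$, except at the finitely many zeros of the left side. Finally $(z_1,\nu)$ determines $\lambda$.
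\end{proof}

The aim of this section is the following proposition. Hausdorff distances are taken vertex by vertex.

\begin{prop}\label{prop:cone}
Suppose $K\cap\Sigma=\emptyset$. There are $\gamma,\eta>0$ with the following property. For every $\lambda\in K$ and every non-attracting proper minimal set $L$ of $\tau^\lambda$, there is a unit vector $v_*\in\CC^q$ such that, whenever
$$0<|\delta|\le\eta\quad\text{and}\quad\bigl|\delta/|\delta|-v_*\bigr|\le\gamma,$$
the system $\tau^{\lambda+\delta}$ has no compact invariant set within Hausdorff distance $\eta$ of $L$.
\end{prop}

Fix such $K,\lambda,L$ and a path as in Proposition \ref{prop:path}. All constants and error terms below are uniform in $\lambda$, $L$, the path and $n$.

\subsection{Coordinates and averages}
Let $\psi_n$ be the composition of an orientation-preserving isometry with a fixed conformal chart, such that $\psi_n(0)=z_n$ and $\|D\psi_n(0)\|=1$. Choose it so that the positive real direction is the outer normal at $z_n$ of the domain $\Omega$ in the proof of Lemma \ref{lem:noncrit}. We identify points near $z_n$ with their coordinates in this chart. On a polydisc of fixed size, put
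\begin{align*}
F_n(\delta,w)&=\psi_{n+1}^{-1}\circ R_n\circ f_{e_n,\lambda+\delta}\circ\psi_n(w),\\
S_n(W,w')&=\beta_n\,S_{e_n}\bigl(R_n^{-1}\psi_{n+1}(W),\psi_{n+1}(w')\bigr).
\end{align*}
We have $S_n(0,0)=0$ and $S_n(W,W)\le0$. So for a suitable $\beta_n\in[c,C]$,
\begin{equation}\label{eq:S}
S_n(W,w')=\re(w'-W)-D_n(W,w')+o(|W|^2+|w'|^2),
\end{equation}
where $D_n$ is a real quadratic form with $D_n(W,W)\ge0$.

By \eqref{eq:ext}, $\re F_n(0,w)\le C|w|^2$ for $w\in L$. Since $L\supset\Omega$, the number $\partial_wF_n(0,0)$ is positive, and so it equals $a_n$. Thus
\begin{gather}
F_n(\delta,w)=a_nw+b_n\delta+A_n(\delta,w)+O(|\delta|^3+|w|^3),\label{eq:F}\\
\re w\le C|w|^2\quad\text{for }w\in L\text{ in the chart }\psi_n.\label{eq:par}
\end{gather}
Here $b_n$ is a complex linear form and $A_n$ is a holomorphic quadratic form. All coefficients are bounded by $C$.

In case (R), the form $H_n(W,w')=D_n(W,w')+D_n(\ii W,\ii w')$ is, on the diagonal, a positive multiple of minus the Levi form. It is non-negative and non-zero there, so $H_n(W,W)\geq c|W|^2$ by compactness. Therefore
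\begin{equation}\label{eq:levi}
H_n(W,w')\ge c|w'|^2-C|w'-W|^2.
\end{equation}
In this case we put $\kappa_n=1$.

In case (F), $\psi_n(w)=z_n+\nu_nw$, where $z_n=P(z_{n-1})+\lambda+s\nu_n$ and $|\nu_n|=1$. A direct computation gives
$$\nu_{n+1}=\nu_n\frac{P'(z_n)}{|P'(z_n)|},\quad b_n=\bar\nu_{n+1},\quad A_n=\alpha_nw^2,\quad D_n=-\frac{(\im(w'-W))^2}{2s},$$
with $|\alpha_n|=|P''(z_n)|/2$. In this case we put $\kappa_n=|\alpha_n|$.

Fix a non-principal ultrafilter on $\mathbb N$. For a bounded sequence $u=(u_n)_{n\in\mathbb Z}$, define, with the limit taken along the ultrafilter,
$$\EE u=\lim_T\frac{\sum_{|n|\le T}\mu_{n+1}u_n}{\sum_{|n|\le T}\mu_{n+1}},\qquad\|u\|=(\EE|u|^2)^{1/2},\qquad u^+_n=u_{n+1},\qquad\nabla u=u^+-au.$$
The functional $\EE$ is linear and positive, and $\EE1=1$. We have
\begin{equation}\label{eq:mean}
\EE\nabla u=0.
\end{equation}
Indeed, the numerator telescopes to $\mu_{T+1}u_{T+1}-\mu_{-T}u_{-T}$. This is bounded, and it tends to $0$ unless the denominator tends to infinity. By \eqref{eq:mean}, $c\,\EE|u|\le\EE|u^+|\le C\,\EE|u|$, and similarly for $\|\cdot\|$. We use this without comment.

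For $\delta\in\CC^q$ and a bounded complex sequence $\zeta$, define
$$\ell(\delta)=\EE[b_n\delta],\qquad \QQ(\delta,\zeta)=\EE\bigl[\re A_n(\delta,\zeta_n)+D_n(a_n\zeta_n+b_n\delta,\zeta_{n+1})\bigr].$$
Then $\QQ$ is a real quadratic form. Its polarization at $(\delta,\zeta)$ and $(\delta',\zeta')$ is bounded by $C(|\delta|+\|\zeta\|)(|\delta'|+\|\zeta'\|)$. If $\delta'=0$, it is also bounded by $C(|\delta|+\sup|\zeta|)\,\EE|\zeta'|$.

The assumption $K\cap\Sigma=\emptyset$ enters only through the next lemma.

\begin{lemma}\label{lem:nondeg}
There is a unit vector $v\in\CC^q$ such that every bounded sequence $\zeta$ satisfies
$$\|\zeta\|\le C(\|\kappa\zeta\|+\|\nabla\zeta\|)\qquad\text{and}\qquad\|\kappa\zeta\|+\|\nabla\zeta-bv\|\ge c.$$
\end{lemma}

\begin{proof}
(R) The first inequality is trivial. By compactness and the definition of $\Sigma$, we have $|b_n|+|b_{n+1}|\ge c$ for all $n$. So $\|bv\|\ge c$ for some coordinate vector $v$. Now use $\|bv\|\le\|\nabla\zeta-bv\|+C\|\zeta\|$.

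(F) By compactness, Lemma \ref{lem:noncrit} and the definition of $\Sigma$, there is $c$ such that the indices with $\kappa_n<c$ are at least $3$ apart. Hence
$$|\zeta_n|\le C(\kappa_n|\zeta_n|+\kappa_{n+1}|\zeta_{n+1}|+|(\nabla\zeta)_n|),$$
which gives the first inequality. Take $v=1$ and put $\theta_n=\kappa_n|\zeta_n|+\kappa_{n+1}|\zeta_{n+1}|+|(\nabla\zeta)_n-b_n|$. Since $|b_n|=1$, the number $\theta_n$ is bounded below whenever $\kappa_n,\kappa_{n+1}\ge c$. This happens for at least one of any three consecutive indices. So $\|\theta\|$ is bounded below.
\end{proof}

\subsection{The inequality forced by persistence}
Let $|\delta|\le\eta$, and let $L'$ be a compact invariant set of $\tau^{\lambda+\delta}$ within Hausdorff distance $\eta$ of $L$. We write $o(1)$ for quantities which tend to $0$ uniformly as $\eta\to0$.

Fix a small constant $r>0$. For real $|y|\le\eta$, let $\phi_n(y)$ be the largest $x\in[-r,r]$ such that $x+\ii y\in L'$ in the chart $\psi_n$. For small $\eta$ this exists, and
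\begin{equation}\label{eq:small}
|\phi_n(y)|\le C\eta.
\end{equation}
Indeed, $L'$ contains a point $w=O(\eta)$ in the chart $\psi_{n-1}$. For a large constant $C'$ we have $S_{n-1}(F_{n-1}(\delta,w),-C'\eta+\ii y)<0$, so $-C'\eta+\ii y\in L'$. Conversely, if $x+\ii y\in L'$, then \eqref{eq:par} gives $x\le C\eta+Cx^2$. This forces $x\le C\eta$ when $r$ is small.

\begin{lemma}\label{lem:key}
Suppose $\re\ell(\delta)\ge0$, and put $x_n=\phi_n(0)$. For every real sequence $y$ with $\sup|y|\le\eta$,
\begin{align}
\|\nabla x-\re(b\delta)\|^2&\le o(1)(|\delta|^2+\|x\|^2),\label{eq:lin}\\
\QQ(\delta,x+\ii y)&\le o(1)(|\delta|^2+\|x\|^2+\|y\|^2).\label{eq:quad}
\end{align}
\end{lemma}

\begin{proof}
Let $w=\phi_n(t)+\ii t$ and $w'=\phi_{n+1}(t')+\ii t'$, with $|t|,|t'|\le\eta$. Then $w\in L'$, and $w'$ is not an interior point of $L'$. Hence $S_n(F_n(\delta,w),w')\ge0$. By \eqref{eq:S} and \eqref{eq:F},
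\begin{equation}\label{eq:step}
\re(w'-a_nw-b_n\delta)\ge\re A_n(\delta,w)+D_n(a_nw+b_n\delta,w')-o(1)(|\delta|^2+|w|^2+|w'|^2).
\end{equation}

Put $\tilde x_n=\phi_n(y_n)$ and $\varrho_n=|\delta|^2+\sum_{k=n}^{n+1}(x_k^2+\tilde x_k^2+y_k^2)$. Consider the four sequences
$$\sigma=\xi^+-a\xi'-\re(b\delta),\qquad\xi,\xi'\in\{x,\tilde x\}.$$
By \eqref{eq:step}, each of them is at least $-C\varrho$. By \eqref{eq:mean}, their sum has mean $-4\re\ell(\delta)\le0$. Hence each satisfies $\EE|\sigma|\le C\,\EE\varrho$. Also $\sup|\sigma|\le C\eta$ by \eqref{eq:small}, so $\|\sigma\|^2\le C\eta\,\EE\varrho$. For $y=0$ this is \eqref{eq:lin}.

The difference of two of the four sequences is $\tilde x^+-x^+$. Therefore $\|\tilde x-x\|^2\le C\eta\,\EE\varrho$, and consequently $\EE\varrho\le C(|\delta|^2+\|x\|^2+\|y\|^2)$ for small $\eta$. Now average \eqref{eq:step} with $t=y_n$ and $t'=y_{n+1}$. This gives
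$$\QQ(\delta,\tilde x+\ii y)\le-\re\ell(\delta)+o(1)\,\EE\varrho\le o(1)\,\EE\varrho.$$
Replacing $\tilde x$ by $x$ changes the left side by $o(1)\,\EE\varrho$, and \eqref{eq:quad} follows.
\end{proof}

We may take $\delta=0$ and $L'=L$. Then $x=0$ by \eqref{eq:par}. Applying \eqref{eq:quad} to $\epsilon y$ and letting $\epsilon\to0$, we obtain
\begin{equation}\label{eq:jac}
\QQ(0,\ii y)\le0\quad\text{for every bounded real sequence }y.
\end{equation}

\subsection{Two orthogonal directions}
The next lemma is where holomorphy is decisive.

\begin{lemma}\label{lem:holo}
\begin{enumerate}
\item For $\delta\in\CC^q$ and a bounded complex sequence $\zeta$, there are real sequences $y,y'$ with $|y_n|,|y_n'|\le C|\zeta_n|$ and
$$\QQ(\delta,\re\zeta+\ii y)+\QQ(\ii\delta,\re(\ii\zeta)+\ii y')\ge c\|\kappa\zeta\|^2-C\|\nabla\zeta-b\delta\|^2.$$
\item Every bounded real sequence $u$ satisfies $\QQ(0,u)\ge-C\|\nabla u\|^2$.
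\end{enumerate}
\end{lemma}

\begin{proof}
Since $A_n(\ii\delta,\ii w)=-A_n(\delta,w)$, the terms in $A_n$ cancel in $\QQ(\delta,\zeta)+\QQ(\ii\delta,\ii\zeta)$. By \eqref{eq:levi} or by the formula for $D_n$, this sum is at least $-C\|\nabla\zeta-b\delta\|^2$. Together with \eqref{eq:jac}, this proves (ii). In case (R), \eqref{eq:levi} gives the additional term $c\|\zeta\|^2$. This proves (i) with $y=\im\zeta$ and $y'=\im(\ii\zeta)$.

In case (F), take $y=\im\zeta-\epsilon\im(\alpha\zeta)$ and $y'=\im(\ii\zeta)-\epsilon\re(\alpha\zeta)$. At each index the terms in $A_n$ add up to
$$\re\Bigl[\alpha\bigl(\zeta-\ii\epsilon\im(\alpha\zeta)\bigr)^2-\alpha\bigl(\zeta-\epsilon\re(\alpha\zeta)\bigr)^2\Bigr]\ge(2\epsilon-C\epsilon^2)|\alpha\zeta|^2.$$
The terms in $D_n$ have mean at least $-C\|\nabla\zeta-b\delta\|^2-C\epsilon^2\|\alpha\zeta\|^2$. Choose $\epsilon>0$ small.
\end{proof}

\begin{lemma}\label{lem:apriori}
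In Lemma \ref{lem:key}, we have $\|x\|\le C|\delta|$ if $\eta$ is small.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:holo}(i) to the pair $(0,x)$. Its second term is $\QQ(0,\ii y')\le0$. Using Lemma \ref{lem:nondeg}, we get a real sequence $y$ with $|y_n|\le C|x_n|$ and
$$\QQ(0,x+\ii y)\ge c\|x\|^2-C\|\nabla x\|^2.$$
By \eqref{eq:small}, we may apply \eqref{eq:quad} with $C\eta$ in place of $\eta$. Hence the left side is at most $o(1)\|x\|^2+C|\delta|(|\delta|+\|x\|)$. By \eqref{eq:lin}, $\|\nabla x\|^2\le C|\delta|^2+o(1)\|x\|^2$. The result follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cone}]
Take $v$ from Lemma \ref{lem:nondeg}. That lemma remains true if $v$ is multiplied by a complex number of modulus one. So we may assume that $v_1=v$ and $v_2=\ii v$ both satisfy $\re\ell(v_k)\ge0$. Each of the sets
$$U_k=\{v'\in\CC^q;\ |v'|=1,\ |v'-v_k|\le\gamma,\ \re\ell(v')\ge0\}$$
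contains a spherical cap of radius $\gamma/4$. It therefore suffices to rule out the following situation, for suitable $\gamma$ and $\eta$: for both $k=1,2$ there is $\delta_k$, with $0<|\delta_k|\le\eta$ and $\delta_k/|\delta_k|\in U_k$, such that $\tau^{\lambda+\delta_k}$ has a compact invariant set within distance $\eta$ of $L$.

Assume this situation, and fix a large integer $J$. Let $\varepsilon$ stand for any quantity bounded by $C(\gamma+1/J)+o(1)$, where $o(1)\to0$ as $\eta\to0$ with $J$ fixed. Let $x^{(k)}$ be the sequence of Lemma \ref{lem:key} for $\delta_k$. Put
$$u_k=x^{(k)}/|\delta_k|,\qquad r_k=\nabla u_k-\re(bv_k).$$
Lemmas \ref{lem:key} and \ref{lem:apriori} give
\begin{equation}\label{eq:norm}
\|u_k\|\le C,\qquad\|r_k\|\le\varepsilon,\qquad\QQ(v_k,u_k+\ii y)\le\varepsilon.
\end{equation}
The last inequality holds for all real $y$ with $\|y\|\le C$ and $\sup|y|\le C2^J$. To see it, apply \eqref{eq:quad} to $|\delta_k|y$, with $C2^J\eta$ in place of $\eta$.

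We have no uniform bound on $\sup|u_k|$, so we truncate. For $M\in\{2,4,\dots,2^J\}$ write $u_k=p_k+h_k$, where $p_k=\max(-M,\min(u_k,M))$. Pointwise, $\sum_MM|h_k|\le2u_k^2$. Hence we can choose $M$ with
$$M\,\EE(|h_1|+|h_2|)\le C/J.$$
The sequence $\nabla h_k-r_k=\re(bv_k)-\nabla p_k$ is bounded by $CM$. Multiplying it by $\nabla h_k$ and averaging, we get
$$\|\nabla h_k\|^2\le\|\nabla h_k\|\,\|r_k\|+CM\,\EE|h_k|\le\varepsilon.$$

Put $\zeta=p_1-\ii p_2$. Then $\re\zeta=p_1$ and $\re(\ii\zeta)=p_2$. Since $bv=\re(bv_1)-\ii\re(bv_2)$, we have
\begin{equation}\label{eq:almost}
\|\nabla\zeta-bv\|^2\le\varepsilon.
\end{equation}
Let $y_1,y_2$ be the sequences given by Lemma \ref{lem:holo}(i) for $(v,\zeta)$. They satisfy $\|y_k\|\le C$ and $\sup|y_k|\le CM$. Expanding the quadratic form and using Lemma \ref{lem:holo}(ii), we obtain
$$\QQ(v_k,u_k+\ii y_k)\ge\QQ(v_k,p_k+\ii y_k)-CM\,\EE|h_k|+\QQ(0,h_k)\ge\QQ(v_k,p_k+\ii y_k)-\varepsilon.$$
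By \eqref{eq:norm}, $\QQ(v_k,p_k+\ii y_k)\le\varepsilon$ for $k=1,2$. Lemma \ref{lem:holo}(i) and \eqref{eq:almost} now give $\|\kappa\zeta\|^2\le\varepsilon$. Together with \eqref{eq:almost}, this contradicts Lemma \ref{lem:nondeg}, if we first choose $\gamma$ and $1/J$ small and then $\eta$ small.
\end{proof}

\section{Bifurcation loci}\label{s5}
\begin{prop}\label{prop:cover}
In Setting \ref{set}, each compact subset of $\Bif\setminus\Sigma$ is covered by finitely many Lipschitz hypersurfaces. The whole set $\Bif$ is covered by countably many.
\end{prop}

\begin{proof}
Let $K$ be a compact subset of a chart with $K\cap\Sigma=\emptyset$. For each $\lambda\in K\cap\Bif$, choose a non-attracting proper minimal set $L$ by Lemma \ref{lem:bif}, and a vector $v_*$ by Proposition \ref{prop:cone}. The compact subsets of a compact metric space form a totally bounded space. So we can divide $K\cap\Bif$ into finitely many classes on which $\lambda$, $L$ and $v_*$ vary by less than $\eta$, $\eta$ and $\gamma/2$ respectively.

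Fix a class and one of its vectors $v_*$. For distinct $\lambda,\lambda'$ in the class, Proposition \ref{prop:cone} shows that the direction of $\lambda'-\lambda$ is at distance more than $\gamma/2$ from $v_*$. Exchanging $\lambda$ and $\lambda'$ gives the same for $-v_*$. So the class is a Lipschitz graph over a subset of the real hyperplane orthogonal to $v_*$. This proves the first assertion. The second follows from Lemma \ref{lem:sigma}, by exhausting the open set $\Lambda\setminus\Sigma$.
\end{proof}

\begin{theorem}[Main Result \ref{mr:2}]\label{th:R}
In case (R), the set $\Bif$ is closed and lies in countably many Lipschitz hypersurfaces. Locally finitely many suffice if $\partial_\lambda f_{e,\lambda}(z)$ never vanishes. If both alternatives occur, then $\mathcal H^{2q-1}(\Bif)>0$. Under the hypothesis of Main Result \ref{mr:2}(iv), each chaotic system has a unique stationary measure, which is equivalent to area.
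\end{theorem}

\begin{proof}
The first two assertions follow from Lemma \ref{lem:bif} and Proposition \ref{prop:cover}, since $\Sigma=\emptyset$ under the additional hypothesis. If both alternatives occur, then $\Lambda\setminus\Bif$ is disconnected by Lemma \ref{lem:bif}. A closed $\mathcal H^{2q-1}$-null set cannot disconnect $\Lambda$.

Now let $\tau^\lambda$ be chaotic. Stationary measures exist by compactness. They are absolutely continuous, because the transition probabilities are. Let $A\subset\rs\times\{j\}$ have positive area, let $w$ be a density point of $A$, and let $e=(i,j)$ be an edge. From each point of $O_{e,\lambda}(w)\times\{i\}$ the chain enters $A$ with positive probability. By minimality, the chain reaches this open set with positive probability from every point. So every stationary measure charges $A$, and is thus equivalent to area. Distinct ergodic stationary measures are mutually singular, which gives uniqueness.
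\end{proof}

\begin{example}
Both alternatives occur in $\Lambda=\Rat_2$ with the i.i.d.\ noise of Example \ref{ex:rot} and small $s$. Maps near $z^2$ have a proper minimal set near $0$, so almost all of them are mean stable. A Latt\`es map is chaotic, since the interior of a proper minimal set would lie in its Fatou set. Hence the dimension bound is attained.
\end{example}

\begin{theorem}[Main Result \ref{mr:3}]\label{th:F}
In case (F), the set $\Bif$ is compact and lies in countably many Lipschitz arcs. For $P(z)=z^d$, finitely many arcs suffice, and $\mathcal H^1(\Bif)>0$ if $s<1/4$.
\end{theorem}

\begin{proof}
Let $\mathcal M$ be the set of $\lambda$ for which there is a proper minimal set. It is closed, as one sees by taking Hausdorff limits. A proper minimal set has interior and lies in the filled Julia set of $P+\lambda$. For large $|\lambda|$ all critical points of $P+\lambda$ escape, and its filled Julia set is a Cantor set. So $\mathcal M$ is compact, and so is its closed subset $\Bif$. Proposition \ref{prop:cover} gives the covering. For $P(z)=z^d$ we have $I=\emptyset$, hence $\Sigma=\emptyset$, and the covering is finite.

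By Lemma \ref{lem:known}(iii), $\partial\mathcal M\subset\Bif$. If $P(z)=z^d$ and $|\lambda|+s\le1/4$, then the disc $\{|z|\le1/2\}$ is invariant. So for $s<1/4$ the set $\mathcal M$ contains a disc. Then $\partial\mathcal M$ projects onto a set containing an interval, and it has positive length.
\end{proof}

Finally, we show that Main Result \ref{mr:2} cannot be extended to arbitrary noise.

\begin{example}\label{ex:counter}
Let $f(z)=z^2/(1-z^2)$. Let $\rho\in(0,1)$ solve $f'(\rho)=1$, and put $s=\rho-f(\rho)>0$. Let $\Xi$ be any compact set of translations $z\mapsto z+\xi$ with $|\xi|\le s$ which contains those with $\xi=0$ and $\xi=s$. For example, the values of $\xi$ may fill the whole disc or consist of two points.

Since $|f(z)|\le f(|z|)$ for $|z|<1$, the disc $\{|z|\le\rho\}$ is invariant under $\Xi\circ f$. A minimal set in this disc contains $0$, by iteration of $f$. It then contains $\rho$, by iteration of $f+s$. The point $\rho$ is a parabolic fixed point of $f+s$, so it lies in the Julia set. Hence the system is neither mean stable nor chaotic.

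Now put $f_\lambda(z)=f(z-\lambda)+\lambda$ for $\lambda\in\CC$. For every $z\in\rs$, including $z=\infty$, the function $\lambda\mapsto f_\lambda(z)$ is non-constant. All the systems $\Xi\circ f_\lambda$ are conjugate by translations, so $\Bif=\CC$.
\end{example}

\begin{rem}
Theorem 4.6 of \cite{SW22} allows arbitrary parameter spaces, even a single point, and in that generality exceptional noise levels are unavoidable. Their removal here uses the holomorphic dependence on $\lambda$.

We leave two questions open. We do not know whether $\Bif$ has locally finite $\mathcal H^{2q-1}$-measure near $\Sigma$. Nor do we know whether the dichotomy is generic among systems with a fixed number $k\ge2$ of maps, varying in the full space $\Rat_d^{\,k}$. For pairs of polynomials, the size of the mean stable set is studied in \cite{S16}.
\end{rem}

\end{document}
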